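\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The sharp central point bound and Tverberg theorems\dots]{The sharp central point bound and Tverberg theorems beyond prime powers for families with $d$-intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{central point theorem, Tverberg's theorem, regression depth, Tverberg--Vre\'cica conjecture}
\subjclass[2020]{52A20, 52A35, 52C35}

\begin{abstract}
We study families of $n$ convex sets in $\mathbb R^d$ in which every $d$ members meet. For large $n$ we find a point from which one cannot reach infinity without meeting $\lfloor (n+d^2)/(d+1)\rfloor$ of the sets, and this bound is optimal. We prove Karasev's conjectures that his Tverberg theorem for such families, and its transversal version, hold without the prime power assumption. In the first of them we also increase the number of parts. The same method proves the dual Tverberg conjecture for hyperplanes, and the Tverberg--Vre\'cica conjecture for $m$-flats with $d-m$ extra points in each set.
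\end{abstract}

\maketitle

\section{Introduction}

The following property is our subject.

\begin{defn}
A family of sets has \emph{property $\Pi_k$} if every $k$ or fewer of its members have a point in common.
\end{defn}

For a finite family of convex sets in $\mathbb R^d$, property $\Pi_{d+1}$ gives a common point by Helly's theorem. Property $\Pi_d$ does not, as hyperplanes in general position show, but it does give a point that is hard to escape from. The \emph{depth} of a point $x$ is the least number of members of the family met by an unbounded continuous curve starting at $x$.

Rousseeuw and Hubert~\cite{rh} conjectured, in analogy with the central point theorem, that $n$ hyperplanes in general position have a point of depth at least $\lceil n/(d+1)\rceil$. This was proved by Amenta, Bern, Eppstein and Teng~\cite{abet}, see also~\cite{miz,kar08}. Karasev~\cite[Theorem~1.2]{kar} extended the bound to all $\Pi_d$ families, and Schnider and Sober\'on~\cite{ss} raised it to $\lfloor n/(d+1)\rfloor+1$ for hyperplanes. Our first result gives the exact value for large $n$.

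\begin{thm}
\label{cpt}
Let $d\ge 2$ and $n\ge 2d^2(d+1)^2+d$. Every family of $n$ closed convex sets in $\mathbb R^d$ with property $\Pi_d$ has a point of depth at least
$$
\left\lfloor \frac{n+d^2}{d+1}\right\rfloor .
$$
For every $n\ge d$ there are $n$ hyperplanes in general position with no deeper point.
\end{thm}

Some restriction on $n$ is needed. For $d=2$ and $n=5$ the formula gives $3$, while the five side lines of a regular pentagon have no point of depth greater than $2$.

We turn to partitions in the style of Tverberg's theorem~\cite{tv}, using the notion of surrounding from~\cite{kar}.

\begin{defn}
A $\Pi_d$ family of $d+1$ compact convex sets in $\mathbb R^d$ \emph{surrounds} $x$ if its intersection is empty and $x$ lies in a bounded component of the complement of its union. We call $x$ a \emph{Tverberg point of order $r$} for $\mathcal F$ if $\mathcal F$ has $r$ pairwise disjoint subfamilies, each of which either has a member containing $x$ or surrounds $x$.
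\end{defn}

Such a point has depth at least $r$. Karasev~\cite[Theorem~1.5]{kar} found a Tverberg point of order $\lceil n/(d+1)\rceil$ when this number is a prime power (see also~\cite{kar11}), and conjectured that it always exists. For hyperplanes the corresponding statement is in~\cite{ss}. We prove more than the conjecture asks for.

\begin{thm}
\label{tver}
Every family of $n\ge d$ compact convex sets in $\mathbb R^d$ with property $\Pi_d$ has a Tverberg point of order
$$
r=\left\lfloor \frac{n}{d+1}+\frac d2\right\rfloor .
$$
\end{thm}

This order is never less than $\lceil n/(d+1)\rceil$. By Theorems~\ref{cpt} and~\ref{tver}, the least number of sets that guarantees a Tverberg point of order $r>d$ lies between
\begin{equation}
\label{gap}
(d+1)r-d^2\qquad\text{and}\qquad (d+1)r-\binom{d+1}{2}.
\end{equation}
In the plane the upper value is correct for $r=3$, by the pentagon, and the lower value is correct for $r\ge 26$, see Remark~\ref{plane}. We expect the lower value to be correct for every $d$ and large $r$, but for $d\ge 3$ we prove this only for depth.

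The prime power assumption can also be removed from the transversal version.

\begin{defn}
A $\Pi_{d-m}$ family of $d-m+1$ compact convex sets in $\mathbb R^d$ \emph{surrounds} an affine $m$-flat $L$ if its image under the projection along $L$ surrounds the image of $L$.
\end{defn}

\begin{thm}
\label{trans}
Let $0\le m<d$, let $\mathcal F_0,\ldots,\mathcal F_m$ be nonempty finite families of compact convex sets in $\mathbb R^d$, each with property $\Pi_{d-m}$, and put
$$
r_i=\left\lceil\frac{|\mathcal F_i|}{d-m+1}\right\rceil .
$$
Then there is an $m$-flat $L$ such that every $\mathcal F_i$ has $r_i$ pairwise disjoint subfamilies, each of which either has a member meeting $L$ or surrounds $L$.
\end{thm}

In~\cite[Theorem~1.7]{kar} the numbers $r_i$ have to be powers of one prime $p$, and $p(d-m)$ has to be even unless $m=0$. Our argument has two further consequences.

\begin{thm}
\label{points}
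Let $0\le m<d$, let $r_0,\ldots,r_m$ be positive integers, and let $\mathcal P_i\subset\mathbb R^d$ consist of $r_i(d-m+1)$ points. Then each $\mathcal P_i$ can be split into $r_i$ parts so that one $m$-flat meets the convex hulls of all the parts.
\end{thm}

\begin{thm}
\label{hyper}
For every $r\ge1$, any $r(d+1)$ hyperplanes in general position in $\mathbb R^d$ can be split into $r$ groups of $d+1$ so that the $r$ simplices they bound have a common interior point.
\end{thm}

Tverberg and Vre\'cica~\cite{tvv} conjectured Theorem~\ref{points} with $d-m$ fewer points in each set, and we do not reach that bound. They proved their conjecture for $m=d-1$ and Theorem~\ref{points} for $m=d-2$. The conjecture is also known when all $r_i$ are powers of a prime $p$ with $p(d-m)$ even~\cite{ziv,vre,kar07}. Theorem~\ref{hyper} settles~\cite[Conjecture~1]{kar08}, which is proved there for prime powers and for $d=2$. The theorem of~\cite{ss} has a weaker conclusion, since it accepts a group as soon as one of its hyperplanes passes through the point.

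As in~\cite{kar08,kar}, we work with the vector fields pointing to the nearest points of the sets, and with the relative Euler class. We replace the group action by the fact that, with a few points to spare, the space of Tverberg partitions has no low-dimensional homology. Connectivity of this kind was studied by Wdowinski~\cite{wd}. Theorem~\ref{cpt} needs a separate argument, whose counting step is modelled on the Sperner-type proof of the colorful Carath\'eodory theorem in~\cite{mmss}.

\section{Facts from topology}

We use \v Cech cohomology, and all coefficients are in $\mathbb F_2$. We write $[n]=\{1,\ldots,n\}$ and identify a poset with its order complex. A compact polyhedron is \emph{$q$-acyclic} if its reduced homology vanishes in degrees at most $q$. For $q=-1$ this means that it is nonempty, and for $q\le-2$ it is no condition. The following facts are standard, see~\cite{bj}.

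\begin{itemize}
\item The join of a $p$-acyclic and a $q$-acyclic polyhedron is $(p+q+2)$-acyclic. In particular, a join of $n$ nonempty finite sets is $(n-2)$-acyclic.
\item A finite union of subpolyhedra is $q$-acyclic if, for each $j\ge1$, every $j$ of them have a $(q-j+1)$-acyclic intersection. This follows from the Mayer--Vietoris sequence by induction.
\item If $g$ is an order-preserving self-map of a poset and $g(x)\le x$ for all $x$, then the poset is homotopy equivalent to the image of $g$.
\item Adding an element to a poset attaches a cone over the join of the part below it and the part above it.
\item A matroid complex of rank $\rho$ is $(\rho-2)$-connected. Its skeleta and links are matroid complexes.
\end{itemize}

\begin{pro}[Vietoris--Begle, {\cite[Theorem~6.9.15]{sp}}]
Let $\rho:Y\to X$ be a continuous surjection of compact metric spaces whose fibers have no reduced cohomology in degrees less than $k$. Then $\rho^*:H^q(X)\to H^q(Y)$ is bijective for $q<k$ and injective for $q=k$.
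\end{pro}

Let $\xi$ be a Euclidean vector bundle of rank $k\ge1$ over a compact metric space $X$, and let $\nu$ be a nowhere zero section over a closed set $A\subseteq X$. The relative Euler class $e(\xi,\nu)\in H^k(X,A)$ is the pullback of the Thom class by any extension of $\nu$ to $X$, see~\cite{kar08}. It is natural, it is invariant under nowhere zero homotopies of $\nu$, and it vanishes if $\nu$ extends without zeros.

\begin{lem}
\label{vanish}
Let $\rho:Y\to X$ be a map of compact metric spaces whose fibers are $(k-1)$-acyclic polyhedra. Suppose that $\rho^*\xi$ has a nowhere zero section $y$ which is nowhere on $\rho^{-1}(A)$ a negative multiple of $\nu$. Then $e(\xi,\nu)=0$.
\end{lem}

\begin{proof}
The linear homotopy from $\rho^*\nu$ to $y$ has no zeros over $\rho^{-1}(A)$, so $\rho^*e(\xi,\nu)=0$. The Vietoris--Begle theorem over $X$ and over $A$, together with the five lemma, shows that $\rho^*$ is injective on $H^k(X,A)$.
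\end{proof}

Let $\gamma$ be the canonical bundle over the Grassmannian of non-oriented linear $k$-subspaces of $\mathbb R^d$. Its ball bundle $B(\gamma)$, of some fixed radius, consists of pairs $(V,p)$ with $p\in V$. Take for $\xi$ the pullback of $\gamma$ to $B(\gamma)$ and put $\nu(V,p)=-p$ on $\partial B(\gamma)$. Then $u=e(\xi,\nu)$ is the Thom class of $\gamma$. It is classical that $w_k(\gamma)^{d-k}\ne0$ (see~\cite{kar08}), so the Thom isomorphism gives
\begin{equation}
\label{thom}
u^{d-k+1}=u\,w_k(\gamma)^{d-k}\neq0 .
\end{equation}
For $k=d$ the space $B(\gamma)$ is a ball $B$, and $u$ generates $H^d(B,\partial B)$.

The last lemma of this section is used only for Theorem~\ref{cpt}.

\begin{lem}
\label{ranks}
Let $C_1,\ldots,C_n$ be nonempty finite sets, $Z\subseteq[n]$, and $h=\min\{d,|Z|\}$. Let $Q$ be the poset, under inclusion, of the tuples $(T_1,\ldots,T_n)$ such that
$$
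T_i\subseteq C_i,\qquad T_i\ne\emptyset\ \text{ for } i\notin Z,\qquad n-d\le\sum_i|T_i|\le n .
$$
Then $Q$ is $(h-1)$-connected.
\end{lem}

\begin{proof}
Put $a=\sum|C_i|-n$. The join of the simplices on $C_i$ for $i\in Z$ and of the boundaries of the simplices on $C_i$ for $i\notin Z$ is a matroid complex of rank $a+|Z|$. Let $\Sigma$ be its skeleton of rank $a+h$. Passing to complements identifies $Q$, with its order reversed, with the poset of faces of $\Sigma$ that have at least $a$ vertices. If $a=0$, this poset has a least element. Otherwise add to it the faces with $a-1,a-2,\ldots,1$ vertices, in this order. Each step attaches a cone over a link of rank at least $h+1$, and so does not change the homotopy groups in degrees at most $h-1$. We end with $\Sigma$, which is $(h-1)$-connected.
\end{proof}

\section{Topology of the space of Tverberg partitions}

For $n=\ell+1$ the next lemma is B\'ar\'any's colorful Carath\'eodory theorem~\cite{bar}. Wdowinski~\cite{wd} proved a Hall-type theorem on the homological connectedness of spaces of colorful simplices and applied it to the colorful Carath\'eodory and Tverberg theorems, so we claim no novelty for the lemma. We prove the form we need directly, by following B\'ar\'any's distance argument.

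\begin{lem}
\label{zero}
Let $J=C_1*\dots*C_n$ be a join of finite sets, and let $f:J\to\mathbb R^\ell$ be affine on faces, with $0\in\conv f(C_i)$ for all $i$. Then $f^{-1}(0)$ is $(n-\ell-2)$-acyclic.
\end{lem}

\begin{proof}
For a nonempty face $\sigma$, let $|\sigma|$ be its number of vertices and let $y_\sigma$ be the point of $f(\sigma)$ nearest to the origin. Let $\mathcal Z$ be the poset of faces with $y_\sigma=0$. Sending $\sigma$ to the smallest face containing $\sigma\cap f^{-1}(0)$ shows that $\mathcal Z$ is homotopy equivalent to the face poset of the polytopal complex $f^{-1}(0)$.

Add the other faces to $\mathcal Z$ in order of increasing $|y_\sigma|$, and in case of a tie in order of increasing $|\sigma|$. Consider the moment when $\sigma$ is added, and put $y=y_\sigma\neq0$.

Let $L$ be the set of vertices $c$ with $\langle f(c),y\rangle<|y|^2$. It is disjoint from $\sigma$, and it meets every $C_i$ because $0\in\conv f(C_i)$. A face $\tau\supsetneq\sigma$ is already present if and only if $|y_\tau|<|y|$, that is, if and only if it has a vertex in $L$. The map $\tau\mapsto\sigma\cup(\tau\cap L)$ shows that the part above $\sigma$ is homotopy equivalent to the join of the sets $C_i\cap L$, over those $C_i$ that miss $\sigma$. So this part is $(n-|\sigma|-2)$-acyclic.

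A face $\tau\subsetneq\sigma$ is already present if and only if it meets the polytope $P=\sigma\cap f^{-1}(y)$. Send it to the smallest face containing $\tau\cap P$. If $P$ lies in a proper face of $\sigma$, the image has a greatest element and is contractible. Otherwise the image is isomorphic to the face poset of $\partial P$. In that case $y$ is in the relative interior of $f(\sigma)$, so $f(\sigma)$ lies in the hyperplane through $y$ orthogonal to $y$, and $\dim P\ge|\sigma|-\ell$. In both cases the part below $\sigma$ is $(|\sigma|-\ell-2)$-acyclic.

Thus every step attaches a cone over an $(n-\ell-2)$-acyclic complex, which does not change the reduced homology in degrees at most $n-\ell-2$. We end with $J$, which is $(n-2)$-acyclic.
\end{proof}

Now let $\xi$, $X$, $A$, $\nu$ be as in Lemma~\ref{vanish}, and let $v_1,\ldots,v_n$ be sections of $\xi$.

\begin{defn}
A set $I\subseteq[n]$ \emph{traps} a point $x\in X$ if $0\in\conv\{v_i(x):i\in I\}$.
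\end{defn}

The set of points trapped by a given $I$ is closed.

\begin{lem}
\label{key}
Let $s\ge1$, and let $\langle v_i,\nu\rangle>0$ on $A$ for all $i$. Suppose that there are a finite open cover $\{U_c\}$ of $X$ and sets $N_c\subseteq[n]$ such that:

1) no point of $U_c$ is trapped by each of $s$ pairwise disjoint subsets of $N_c$;

2) if $c_1,\ldots,c_j$ are distinct, $j\le k+1$, and $U_{c_1}\cap\dots\cap U_{c_j}\ne\emptyset$, then
$$
|N_{c_1}\cap\dots\cap N_{c_j}|\ge s(k+1)-j+1 .
$$
Then $e(\xi,\nu)=0$.
\end{lem}

\begin{proof}
For $N\subseteq[n]$ let $J(N)$ be the join of copies of $[s]$ indexed by $N$. Its points are the nonnegative $n\times s$ arrays $z$ with total sum $1$ that have at most one nonzero entry in each row, and none in the rows outside $N$. Put
$$
Y_x(N)=\Bigl\{z\in J(N):\ \sum_i z_{it}\,(v_i(x),1)\ \text{ is the same for all } t\in[s]\Bigr\}.
$$
We apply Sarkaria's tensor trick~\cite{sar}. Choose $e_1,\ldots,e_s\in\mathbb R^{s-1}$ whose only linear relation, up to a factor, is $\sum e_t=0$. Then $Y_x(N)$ is the zero set of the map that sends the vertex $(i,t)$ to $(v_i(x),1)\otimes e_t$. By Lemma~\ref{zero}, it is $(|N|-(s-1)(k+1)-2)$-acyclic.

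Choose closed sets $F_c\subseteq U_c$ that still cover $X$, and consider the compact space
$$
Y=\bigcup_c\{(x,z):x\in F_c,\ z\in Y_x(N_c)\}.
$$
Its fiber over $x$ is the union of the polyhedra $Y_x(N_c)$ with $x\in F_c$. Any $j$ of them intersect in $Y_x(N_{c_1}\cap\dots\cap N_{c_j})$, which is $(k-j)$-acyclic by condition 2. Hence the fiber is $(k-1)$-acyclic.

Put $y(x,z)=\sum_{i,t}z_{it}v_i(x)$. All columns of $z$ have sum $1/s$ and contribute the same vector to $y$. If $y(x,z)=0$, then the supports of the columns are $s$ disjoint subsets of some $N_c$ that trap $x\in U_c$, contrary to condition 1. Over $A$ we have $\langle y,\nu\rangle>0$. So Lemma~\ref{vanish} applies.
\end{proof}

\section{Proof of Theorem~\ref{tver}}
\label{sec-tver}

Let $\mathcal F=\{K_1,\ldots,K_n\}$ be a $\Pi_d$ family of compact convex sets in $\mathbb R^d$. Let $v_i(x)$ be the vector from $x$ to the nearest point of $K_i$; trapping refers to these fields. Let $B$ be a ball about the origin with all $K_i$ in its interior. Outside the interior of $B$ we have $\langle v_i(x),-x\rangle>0$ for all $i$, so no point there is trapped. We shall also use the inclusion
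\begin{equation}
\label{half}
K_i\subseteq\{p:\langle p-x,v_i(x)\rangle\ge|v_i(x)|^2\}.
\end{equation}
Part (a) of the next lemma is from~\cite[Section~4]{kar}.

\begin{lem}
\label{trap}
(a) Let $I$ be a minimal set that traps $x$. Then either $I=\{i\}$ and $x\in K_i$, or $|I|=d+1$, the origin is interior to $\conv\{v_i(x):i\in I\}$, and $\{K_i\}_{i\in I}$ surrounds $x$.

(b) Being trapped by a given set $I$ is a locally constant property on $\mathbb R^d\setminus\bigcup_{i\in I}K_i$.

(c) The depth of $x$ is the least size of a set $M$ such that $[n]\setminus M$ does not trap $x$.
\end{lem}

\begin{proof}
Let $I$ be minimal and not a singleton. Its vectors are nonzero and affinely independent, and a positive combination of them vanishes. By~\eqref{half} the sets $K_i$, $i\in I$, have no common point. So $|I|=d+1$ by $\Pi_d$, and the origin is interior to the simplex. This is an open condition on $x$, which gives (b). By (b), the whole component of $x$ in $\mathbb R^d\setminus\bigcup_{i\in I}K_i$ is trapped, and hence bounded. This completes (a).

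By (b) again, the indices of the sets missed by an unbounded curve from $x$ do not trap $x$. Conversely, if $I$ does not trap $x$, some direction has negative scalar product with all $v_i(x)$, $i\in I$. By~\eqref{half}, the ray from $x$ in this direction misses these $K_i$. This gives (c).
\end{proof}

\begin{lem}
\label{push}
Let $n\ge d$. For every $x$ there is a point $x'$ that lies in at least $d$ of the sets and is trapped by every $I$ that traps $x$. In particular, $x'$ lies in every $K_i$ that contains $x$.
\end{lem}

\begin{proof}
Suppose that $x$ lies in fewer than $d$ sets. By $\Pi_d$, some point $p$ lies in all of them and in one more. Move $x$ along the segment toward $p$ until it first meets a new set. It stays in the sets that contained it. Any other trapping set continues to trap it, by Lemma~\ref{trap}(b) and closedness. Repeat this step as long as necessary.
\end{proof}

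Let $K_i^\epsilon$ be the closed $\epsilon$-neighborhood of $K_i$. We say \emph{$\epsilon$-traps} for trapping with respect to the $\Pi_d$ family $\{K_i^\epsilon\}$. The fields of this family are nonnegative multiples of the $v_i$, so trapping implies $\epsilon$-trapping. They converge to the $v_i$ uniformly. Hence if $I$ $\epsilon$-traps $x_\epsilon$ along a sequence $\epsilon\to0$, then the points $x_\epsilon$ are bounded and $I$ traps each of their limit points.

The following cover plays the role of the faces of a hyperplane arrangement. We call its indices \emph{cells}.

\begin{lem}
\label{cells}
For every $\epsilon>0$ there are a finite cover of $B$ by nonempty relatively open sets $U_c$, and sets $Z_c\subseteq[n]$, such that:

(a) every $x\in U_c$ lies in $K_i^\epsilon$ for $i\in Z_c$, and outside $K_i$ for $i\notin Z_c$;

(b) a subset of $[n]\setminus Z_c$ traps either all points of $U_c$ or none;

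(c) if $c\ne c'$ and $U_c\cap U_{c'}\neq\emptyset$, then one of $Z_c$, $Z_{c'}$ is a proper subset of the other, and they differ by at most $d$ elements.
\end{lem}

\begin{proof}
A Lipschitz image of $\mathbb R^d$ in $\mathbb R^{d+1}$ has measure zero. So we can choose $\epsilon_i\in(0,\epsilon/2)$ such that no $d+1$ of the functions $\delta_i(x)=\dist(x,K_i)-\epsilon_i$ have a common zero. By compactness there is a positive $\eta<\min\epsilon_i$ such that at each $x\in B$ at most $d$ indices satisfy $|\delta_i(x)|\le\eta$.

For $Z\subseteq[n]$, consider the set of $x\in B$ for which some $\tau\in(-\eta,\eta)$ satisfies $\delta_i(x)<\tau$ for all $i\in Z$ and $\delta_i(x)>\tau$ for all $i\notin Z$. These sets are open, cover $B$, and satisfy (a) and (c). Split each of them according to which subsets of $[n]\setminus Z$ trap $x$. The pieces are disjoint, and they are open by Lemma~\ref{trap}(b). The nonempty pieces form the required cover.
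\end{proof}

We write $c<c'$ if $U_c\cap U_{c'}\ne\emptyset$ and $Z_c\subsetneq Z_{c'}$.

\begin{proof}[Proof of Theorem~\ref{tver}]
If $r\le d$, take a common point of $d$ sets. Otherwise put $s=r-d\ge1$, so that
$$
n\ge s(d+1)+\binom{d+1}{2}.
$$
By Lemma~\ref{trap}(a), it suffices to find a point trapped by $r$ disjoint sets. Suppose that there is none. Then for some $\epsilon>0$ no point is $\epsilon$-trapped by $r$ disjoint sets. Take the cells for this $\epsilon$.

For each cell we choose a $d$-element set $I_c$ such that $N_c=[n]\setminus I_c$ satisfies condition 1 of Lemma~\ref{key}. If $|Z_c|>d$, let $I_c$ consist of the $d$ smallest elements of $Z_c$. Its $d$ singletons $\epsilon$-trap every point of $U_c$, so the condition holds.

If $|Z_c|\le d$, apply Lemma~\ref{push} to the family $\{K_i^\epsilon\}$ and a point $x\in U_c$. We get a point $x'$ and a $d$-element set $I_c\supseteq Z_c$ with $x'\in K_i^\epsilon$ for all $i\in I_c$. If $s$ disjoint subsets of $N_c$ trapped a point of $U_c$, they would trap $x$ by Lemma~\ref{cells}(b), and so they would $\epsilon$-trap $x'$. With the singletons of $I_c$ this would make $r$ disjoint sets, which is impossible.

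It remains to check condition 2. By Lemma~\ref{cells}(c), cells with a common point can be ordered as $c_1<\dots<c_j$. Write $Z_a$, $I_a$, $N_a$ for their sets. We claim that
\begin{equation}
\label{union}
|I_1\cup\dots\cup I_j|\le d+\sum_{a=1}^{j-1}(d-a+1).
\end{equation}
This is clear for $j=1$, so let $2\le j\le d+1$. We have $I_a\cap Z_1\subseteq I_1$ for all $a$. Indeed, either $Z_1\subseteq I_1$, or $I_1$ and $I_a$ consist of the $d$ smallest elements of $Z_1$ and of $Z_a\supseteq Z_1$. Therefore
$$
I_1\cup\dots\cup I_j\subseteq I_1\cup\bigl((I_j\cup Z_j)\setminus Z_1\bigr)\cup\bigcup_{a=2}^{j-1}(I_a\setminus Z_a).
$$
The middle term is either $I_j\setminus Z_1$ or $Z_j\setminus Z_1$, so it has at most $d$ elements. Since $|Z_a|\ge a-1$, we have $|I_a\setminus Z_a|\le d-a+1$. This proves~\eqref{union}, and hence
$$
|N_1\cap\dots\cap N_j|\ge s(d+1)-d+\binom{d-j+2}{2}\ge s(d+1)-j+1 .
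$$
Now Lemma~\ref{key}, with $\nu(x)=-x$, says that the generator of $H^d(B,\partial B)$ is zero. This contradiction proves the theorem.
\end{proof}

\section{Proofs of Theorems~\ref{trans}, \ref{points} and~\ref{hyper}}

Put $k=d-m$, and take $B(\gamma)$, $\xi$, $\nu$, $u$ as in~\eqref{thom}. Choose the radius so that all the given sets lie in the open ball of that radius about the origin. A point $(V,p)$ of $B(\gamma)$ represents the $m$-flat $p+V^\perp$. A compact convex set $K$ defines a continuous section of $\xi$: the vector from $p$ to the nearest point of the orthogonal projection of $K$ to $V$. On $\partial B(\gamma)$ this section has positive scalar product with $\nu$.

Say that a closed set $S\subseteq B(\gamma)\setminus\partial B(\gamma)$ \emph{supports} $u$ if $u$ restricts to zero in $H^k(X,\partial B(\gamma))$ for every compact $X\supseteq\partial B(\gamma)$ disjoint from $S$.

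\begin{lem}
\label{support}
If each of $S_0,\ldots,S_m$ supports $u$, then these sets have a common point.
\end{lem}

\begin{proof}
Otherwise there are compact sets $X_i\supseteq\partial B(\gamma)$, with $X_i\cap S_i=\emptyset$, whose relative interiors cover $B(\gamma)$. By the exact sequence of a triple, $u$ comes from $H^k(B(\gamma),X_i)$ for each $i$. Then $u^{m+1}$ comes from $H^*(B(\gamma),\bigcup X_i)=0$, contrary to~\eqref{thom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
Consider one of the families and its number $r$. After discarding some sets, it has $n=(r-1)(k+1)+1$ members, with sections $v_1,\ldots,v_n$. Let $S$ be the set of points of $B(\gamma)$ trapped by $r$ disjoint subsets of $[n]$. The projections of the family to each $V$ have property $\Pi_k$. So by Lemma~\ref{trap}(a), the flats represented by points of $S$ are as required for this family. By Lemma~\ref{support}, it suffices to show that $S$ supports $u$.

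Let $X\supseteq\partial B(\gamma)$ be compact and disjoint from $S$. If $r=1$, then $v_1$ has no zeros on $X$, and we are done. Otherwise put $s=r-1$ and $N_i=[n]\setminus\{i\}$. Let $U_i$ be the open subset of $X$ consisting of the points that are not trapped by $s$ disjoint subsets of $N_i$. Every zero of $v_i$ in $X$ belongs to $U_i$, because there $\{i\}$ is one more trapping set.

Put $X'=\bigcup U_i$ and $X''=X\setminus X'$. At a point of $X''$ all the $v_i$ are nonzero. By Lemma~\ref{trap}(a), each minimal trapping set there spans a simplex with the origin in its interior. So all nearby points have the same trapping sets, and $X''$ is open in $X$. Thus $X$ is the disjoint union of the compact sets $X'$ and $X''$.

On $X''$ the relative Euler class vanishes because $v_1$ has no zeros. On $X'$ it vanishes by Lemma~\ref{key}, because any $j$ of the sets $N_i$ have $n-j=s(k+1)-j+1$ common elements.
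\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}]
Regard the points of $\mathcal P_i$ as one-point convex sets, and let $S_i$ consist of the points of $B(\gamma)$ trapped by $r_i$ disjoint subsets of $\mathcal P_i$. Lemma~\ref{key}, applied with $s=r_i$ and a cover by a single set, shows that $S_i$ supports $u$. A common point of the $S_i$ represents a flat that meets the convex hulls of all these subsets. Unused points can be added to any part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Let the hyperplanes be the zero sets of $h_i(x)=b_i-\langle a_i,x\rangle$ for $i\in[n]$, where $n=r(d+1)$. Let $Y$ be the set of pairs $(x,z)$, where $x\in\mathbb R^d$ and $z$ is a real $n\times r$ array with at most one nonzero entry in each row, such that
$$
\sum_{i,t}|z_{it}|=1,\qquad z_{it}h_i(x)\ge0,\qquad \sum_i(z_{it}a_i,|z_{it}|)\ \text{ is the same for all } t.
$$
The fiber of $Y$ over $x$ is a zero set as in Lemma~\ref{zero}. Here $\ell=(r-1)(d+1)$, and $f(C_i)$ consists of the vectors $(\pm a_i,1)\otimes e_t$ with $\pm h_i(x)\ge0$. So the fiber is $(d-1)$-acyclic.

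Put $y(x,z)=\sum z_{it}a_i$, and suppose that $y$ has no zeros on $Y$. There are finitely many different fibers, so $|y|\ge\delta$ for some $\delta>0$. Also $\langle y,x\rangle=\sum z_{it}(b_i-h_i(x))\le\max|b_i|$. Hence $y$ is nowhere a positive multiple of $x$ on the boundary of a large ball $B$. By Lemma~\ref{vanish} the generator of $H^d(B,\partial B)$ is zero, which is absurd.

So $y(x,z)=0$ at some point of $Y$. By general position we can move $x$ off all the hyperplanes while keeping the inequalities $z_{it}h_i(x)\ge0$. Each column of $z$ then gives a positive dependence among the outer normals of the half-spaces that contain $x$. Any $d$ normals are independent, so each column involves exactly $d+1$ hyperplanes. Their half-spaces have a bounded intersection, which is the simplex they bound, and $x$ is in its interior.
\end{proof}

\section{Proof of Theorem~\ref{cpt}}

We intersect the sets with a large ball, which keeps property $\Pi_d$ and does not increase depths, and use the notation of Section~\ref{sec-tver}. After discarding some sets, we have
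$$
n=s(d+1)+d,\qquad s\ge2d^2(d+1),
$$
and we need a point of depth $s+d$. Suppose that all depths are at most $D=s+d-1$. By Lemma~\ref{trap}(c) and a passage to the limit, the same holds for the family $\{K_i^\epsilon\}$ for some $\epsilon>0$. Take the cells for this $\epsilon$.

An \emph{exit} of a cell $c$ is a set $M$ with $Z_c\subseteq M\subseteq[n]$ whose complement does not trap the points of $U_c$. It is \emph{small} if $|M|\le D$. By the choice of $\epsilon$ and Lemma~\ref{cells}, every cell has a small exit. If $c<c'$, then every exit of $c'$ is an exit of $c$.

We shall use small exits to build a vector field on $B$ that points inward on $\partial B$. Such a field can vanish only where the exits fall into $d+1$ nearly disjoint classes and all the classes are used. The main task is to choose the exits so that one class is always left out.

\subsection*{Classes of exits}
A \emph{frame} of $c$ is a tuple $(M_0,\ldots,M_d)$ of exits with union $[n]$ such that every transversal of the disjoint sets
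$$
A_\alpha=[n]\setminus\bigcup_{\beta\ne\alpha}M_\beta\subseteq M_\alpha\qquad(\alpha=0,\ldots,d)
$$
traps the points of $U_c$. Call $c$ \emph{framed} if it has a frame with all $|M_\alpha|\le D+d$. For such a frame
$$
|A_\alpha|\ge n-d(D+d)=s+2d-2d^2>2d^3\ge4d^2 .
$$

Let $M$ be an exit of a framed cell with $|M|\le D+d$. Its complement contains no transversal, so $M$ contains some $A_\alpha$. Then $|M\setminus A_\alpha|<2d^2$, so $\alpha$ is unique. This divides these exits into $d+1$ nonempty \emph{classes}. Two of them are in the same class if and only if they share at least $4d^2$ elements. Hence the set $\Lambda_c$ of classes does not depend on the frame. For framed cells $c<c'$ the inclusion of exits induces a bijection $\Lambda_{c'}\to\Lambda_c$, by which we identify these two sets.

For a framed cell $c$, let $E(c)$ be the set of classes that contain no small exit of $c$. For $i\in[n]$, let $P_i(c)$ be the set of classes $\alpha$ such that $i$ belongs to every small exit of $c$ in the class $\alpha$. Clearly $E(c)\ne\Lambda_c$ and $E(c)\subseteq P_i(c)$. For framed cells $c<c'$ we have $E(c)\subseteq E(c')$ and $P_i(c)\subseteq P_i(c')$.

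\begin{lem}
The sets $P_i(c)$ are nonempty.
\end{lem}

\begin{proof}
Otherwise each class $\alpha$ has a small exit $M'_\alpha$ that does not contain $i$. Since $|A_\beta|>d\cdot2d^2$, we can choose $j_\beta\in A_\beta$ outside all $M'_\alpha$ with $\alpha\neq\beta$. Let $x\in U_c$. The vectors $v_{j_\beta}(x)$ are nonzero, and $\{j_0,\ldots,j_d\}$ traps $x$. By Lemma~\ref{trap}(a) the origin is interior to their convex hull. So for some $\alpha$ the vector $-v_i(x)$ is a nonnegative combination of the $v_{j_\beta}(x)$ with $\beta\ne\alpha$. Then $\{i\}\cup\{j_\beta:\beta\ne\alpha\}$ traps $x$ and is disjoint from the exit $M'_\alpha$, a contradiction.
\end{proof}

\subsection*{Leaving one class out}
Let $\mathcal N$ be the nerve of the cover $\{U_c\}$, and let $\mathcal N'$ be its subcomplex induced on the framed cells. By Lemma~\ref{cells}(c), a simplex $\sigma$ of $\mathcal N$ is a chain $c_0<\dots<c_q$ with
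\begin{equation}
\label{dim}
q\le\min\{d,|Z_{c_q}|\}.
\end{equation}
If $\sigma$ lies in $\mathcal N'$, the identifications above give its cells a common set $\Lambda$ of classes. For such $\sigma$ put
$$
C_i(\sigma)=\begin{cases}P_i(c_q)&\text{if } E(c_0)=\emptyset,\\ E(c_q)&\text{if } E(c_0)\ne\emptyset.\end{cases}
$$
These sets are nonempty. Let $Q(\sigma)$ be the poset of Lemma~\ref{ranks} for them and for $Z=Z_{c_q}$. The monotonicity of $E$, $P_i$ and $Z$ gives $Q(\tau)\subseteq Q(\sigma)$ for every face $\tau$ of $\sigma$. By~\eqref{dim}, the poset $Q(\sigma)$ is $(q-1)$-connected. So by induction on dimension there are continuous maps $\sigma\to Q(\sigma)$ that agree on common faces.

Map $Q(\sigma)$ to $\mathbb R^\Lambda$, affinely on simplices, by sending a tuple $(T_1,\ldots,T_n)$ to the vector of counts $t_\alpha=|\{i:\alpha\in T_i\}|$.

\begin{lem}
\label{diag}
No point of $Q(\sigma)$ is sent to a vector with all coordinates equal.
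\end{lem}

\begin{proof}
Suppose that a convex combination, with positive weights, of a chain of tuples is sent to $(\lambda,\ldots,\lambda)$. Along the chain $\sum|T_i|$ grows by at most $d$, so one of the $d+1$ counts is constant. Hence $\lambda$ is an integer. The weighted average of $\sum|T_i|$ equals $(d+1)\lambda$ and lies between $n-d=s(d+1)$ and $n$. So $\lambda=s$, and the chain is a single tuple with $\sum|T_i|=n-d$.

At least $d$ of its sets $T_i$ are empty, and their indices belong to $Z_{c_q}$. Take a small exit $M$ of $c_q$, and let $\alpha$ be its class. Then $M$ contains these $d$ indices. It also contains the $s$ indices with $\alpha\in T_i$, because $T_i\subseteq P_i(c_q)$. So $|M|\ge s+d$, a contradiction.
\end{proof}

Composing the two maps gives a vector $t(p)$ for each $p\in\mathcal N'$. On the star of a cell $c$ in $\mathcal N'$ it is a continuous function with values in $\mathbb R^{\Lambda_c}$. Call a class $\alpha$ \emph{low} at $p$ if $t_\alpha(p)<\max_\beta t_\beta(p)$. At every $p$ some class is not low.

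Let $c_0<\dots<c_q$ be the support of $p\in\mathcal N'$. We claim that one of these cells has a small exit whose class is low at $p$. If $E(c_0)=\emptyset$, then $c_0$ has small exits in all classes, and some class is low by Lemma~\ref{diag}. Otherwise take $\alpha\notin E(c_q)$. Then $t_\alpha(p)=0$, so $\alpha$ is low, and $c_q$ has a small exit in this class.

\subsection*{The vector field}
A partition of unity $\{\phi_c\}$ subordinate to $\{U_c\}$ defines a map $\phi:B\to\mathcal N$. For a small exit $M$ of a cell $c$, let $O_{c,M}\subseteq U_c$ be the set of points $x$ such that $\phi_c(x)>0$ and either $\phi(x)\notin\mathcal N'$ or the class of $M$ is low at $\phi(x)$. These sets are open in $B$, and by the last claim they cover $B$. Let $\{\psi_{c,M}\}$ be a partition of unity subordinate to them.

Let $w_M(x)$ be the point of $\conv\{v_i(x):i\notin M\}$ nearest to the origin. It is continuous in $x$. If $M$ is an exit of $c$, then
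\begin{equation}
\label{pos}
\langle w_M(x),v_i(x)\rangle>0\qquad\text{for } x\in U_c \text{ and } i\notin M.
\end{equation}
The field $\sum\psi_{c,M}w_M$ points inward on $\partial B$, so by Brouwer's theorem it has a zero $x$. By Carath\'eodory's theorem, a positive combination of some vectors $w_{M_0}(x),\ldots,w_{M_l}(x)$ vanishes, where $l\le d$ and for each $\alpha$ the point $x$ lies in some $O_{c,M_\alpha}$. By~\eqref{pos}, the sets $M_\alpha$ cover $[n]$. Since $dD<n$, we have $l=d$.

Let $c_0$ be the least cell in the support of $\phi(x)$. All the $M_\alpha$ are exits of $c_0$, and we show that they form a frame. Take $j_\alpha\in[n]\setminus\bigcup_{\beta\ne\alpha}M_\beta$ and a nontrivial relation $\sum a_\alpha v_{j_\alpha}(x)=0$. Suppose that it has coefficients of both signs, and put
$$
v=\sum_{a_\alpha>0}a_\alpha v_{j_\alpha}(x)=\sum_{a_\alpha<0}|a_\alpha|v_{j_\alpha}(x).
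$$
Each index $\beta$ is absent from one of the two sums, so~\eqref{pos} gives $\langle w_{M_\beta}(x),v\rangle>0$ for all $\beta$. This contradicts the vanishing of a positive combination of the $w_{M_\beta}(x)$. Hence $\{j_0,\ldots,j_d\}$ traps $x$, as needed.

For any other cell $c$ in the support of $\phi(x)$, the sets $M_\alpha\cup Z_c$ form a frame of $c$. They have at most $D+d$ elements by Lemma~\ref{cells}(c). So all cells in the support are framed, and $\phi(x)\in\mathcal N'$. By the definition of the sets $O_{c,M}$, the class of each $M_\alpha$ is low at $\phi(x)$. But the members of a frame represent all $d+1$ classes, and some class is not low. This contradiction proves the lower bound.

\subsection*{The examples}
For the upper bound we use the moment curve, a standard example for regression depth since the work of Rousseeuw and Hubert. Identify $x\in\mathbb R^d$ with the polynomial $F_x(\tau)=\tau^d+x_1\tau^{d-1}+\dots+x_d$, and put $H_i=\{x:F_x(i)=0\}$ for $i\in[n]$. These hyperplanes are in general position.

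Let $x$ lie on $z\le d$ of them. The other $n-z$ indices split into at most $d+1$ maximal runs on which $F_x$ has constant sign. If there are $d+1$ runs, delete a shortest one. The signs on the remaining indices change at most $d-1$ times, so some nonzero polynomial $R$ of degree less than $d$ has the same signs on them. The ray $F_x+\lambda R$, $\lambda\ge0$, misses the corresponding hyperplanes. So the depth of $x$ is at most
$$
z+\frac{n-z}{d+1}\le\frac{n+d^2}{d+1}.
$$
This completes the proof of Theorem~\ref{cpt}.

For the five side lines of a regular pentagon, moving a point to a vertex of its face in the arrangement does not decrease its depth. From each of the ten vertices, the ray pointing away from the center meets only the two lines through that vertex. So all depths are at most $2$.

\begin{rem}
\label{plane}
Let $d=2$, $r\ge26$ and $n=3r-4$. Theorem~\ref{cpt} and Lemma~\ref{push} give a point $x$ of depth at least $r$ that lies in $z\ge2$ sets. If $z\ge r$, it is a Tverberg point of order $r$. Otherwise put $t=r-z$. There are $n-z\ge3t$ nonzero vectors $v_i(x)$, and each closed half-plane bounded by a line through the origin contains at least $t$ of them. We finish in the manner of Birch~\cite{birch}, numbering the vectors cyclically.

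While there are more than $3t$ vectors, one can be deleted without losing the half-plane property. This is clear unless some half-plane contains exactly $t$ of them, say $1,\ldots,t$. In that case delete number $2t+1$. If it lay in a half-plane with exactly $t$ vectors, the union of the two closed half-circles would be an arc containing numbers $1$ and $2t+1$ but missing $t+1$ and $3t+1$, which is impossible. When $3t$ vectors are left, each triple $\{i,i+t,i+2t\}$ traps $x$, since a half-plane missing it has fewer than $t$ vectors. So $x$ is a Tverberg point of order $r$, and the lower value in~\eqref{gap} is attained.
\end{rem}

\end{document}
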